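\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Rc}{\mathcal R}
\newcommand{\dz}{\mathfrak d}
\newcommand{\F}{\mathbb F}
\newcommand{\pres}[1]{\langle #1\rangle}
\newcommand{\tr}[2]{\xrightarrow{\,#1\mid #2\,}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{On Torsion in Groups Generated by Reversible Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the Burnside problem for groups generated by invertible
and reversible Mealy automata. For subgroups, we show that reversibility is
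no restriction at all: every automaton group, for instance the Grigorchuk
group, embeds in such a group over the same alphabet. For the groups
themselves, we give an arithmetic necessary condition for being torsion,
which is also sufficient for linear automata, and a necessary and sufficient
condition. Both are stated in terms of cycle lengths in helix graphs. The
conjecture that these groups are never infinite and torsion is not settled
here.
\end{abstract}

\section{Introduction}\label{s:intro}

Mealy automata generate some of the simplest known infinite finitely
generated torsion groups, among them the Grigorchuk group, which also has
intermediate growth~\cite{Gri80,Gri84}. None of the known examples comes from
a \emph{reversible} automaton, in which every letter permutes the states. We
call \emph{IR-automaton} a Mealy automaton that is invertible and reversible,
and \emph{IR-group} a group generated by such an automaton.

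Akhavi, Klimann, Lombardy, Mairesse and Picantin~\cite{AKLMP} introduced
\emph{helix graphs} to study the finiteness of IR-groups. They proved that an
IR-automaton which is not bireversible generates an infinite group, and they
characterized finiteness by a uniform bound on the cycle lengths in the helix
graphs of an extended automaton. Much of the later work on IR-groups is
directed at the conjecture that \emph{an infinite IR-group contains an
element of infinite order} (see~\cite{GK,CV}).

Three lines of results are close to ours. First, the conjecture holds for
automata with two states~\cite{Kli}, for connected automata with
three~\cite{KPS} or any prime number of states~\cite{GK}, and for automata
that are not bireversible~\cite{GKP}. Second, reversibility has strong
algebraic consequences. An IR-group with an element of infinite order
contains a free subsemigroup of rank two~\cite{FM}, and in the bireversible
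case every cyclic subgroup is undistorted~\cite{Fra}. Third, Caprace and
Vast~\cite{CV} certify elements of infinite order, for a bireversible
automaton and its dual at once, by means of suitable quotients of the
fundamental group of the associated square complex.

\smallskip\noindent
These results might suggest that reversibility excludes Burnside groups
altogether, as linearity does by Schur's theorem. Our main result shows that,
on the contrary, it puts no constraint on subgroups.

\begin{quote}
\textbf{Theorem~\ref{th:embed}.} \emph{Every automaton group embeds in a
group generated by an IR-automaton over the same alphabet.}
\end{quote}

\noindent In particular, some IR-automaton over two letters generates a group
that contains the Grigorchuk group. The proof, in Section~\ref{s:embed}, is a
short and effective construction.

Section~\ref{s:helix} turns to the IR-groups themselves. We show that one
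helix cycle whose length has a large prime factor yields explicit elements of
infinite order, both in the group and in the dual group
(Theorem~\ref{th:prime}). Unlike the effective helix criterion
of~\cite{AKLMP}, this test applies to bireversible automata. Like the
criterion of~\cite{CV}, it uses primes that do not divide the orders of the
local permutation groups, but it needs no quotient group. It detects every
infinite group generated by a linear IR-automaton (Theorem~\ref{th:linear}).
Finally, we prove that an IR-group is torsion if and only if, for each $n$,
the helix graphs of order $(n,m)$ are unions of cycles of length bounded
independently of~$m$ (Theorem~\ref{th:torsion}). Examples are given in
Section~\ref{s:examples}.

We do not prove or disprove the conjecture itself.

\section{Preliminaries}\label{s:prelim}

We follow the notation of~\cite{AKLMP}.

\subsection{Mealy automaton}

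A \emph{Mealy automaton} is a quadruple $\Ac=(A,\Sigma,\delta,\rho)$, where
the stateset $A$ and the alphabet $\Sigma$ are finite and non-empty,
$\delta=(\delta_i:A\to A)_{i\in\Sigma}$, and
$\rho=(\rho_x:\Sigma\to\Sigma)_{x\in A}$. Its \emph{transitions} are the
labelled arcs
\[
x\tr{i}{j}y\qquad\text{with } y=\delta_i(x),\ j=\rho_x(i).
\]
The \emph{dual} automaton is $\dz(\Ac)=(\Sigma,A,\rho,\delta)$.

\begin{definition}
The automaton $\Ac$ is \emph{invertible} if all the $\rho_x$ are
permutations, and \emph{reversible} if all the $\delta_i$ are. It is an
\emph{IR-automaton} if it is both. An IR-automaton is \emph{bireversible} if
$(x,i)\mapsto(\delta_i(x),\rho_x(i))$ is a permutation of $A\times\Sigma$.
\end{definition}

Reading a word along a path that starts from $x$ and collecting the outputs
defines the \emph{production function} $\rho_x$ on $\Sigma^*$ and on
$\Sigma^\omega$. For $u=x_1\cdots x_n\in A^*$, put
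$\rho_u=\rho_{x_n}\circ\cdots\circ\rho_{x_1}$. In the same way, the dual
automaton defines maps $\delta_v$ on $A^*$ and $A^\omega$, for
$v\in\Sigma^*$. For finite words $u,v$ and finite or infinite words $u',v'$,
we have
\begin{equation}\label{eq:cross}
\rho_u(vv')=\rho_u(v)\,\rho_{\delta_v(u)}(v'),\qquad
\delta_v(uu')=\delta_v(u)\,\delta_{\rho_u(v)}(u').
\end{equation}

\subsection{Helix graph}

For $n,m\ge1$, the \emph{helix graph} $\Hc_{n,m}$ of $\Ac$ has nodes
$A^n\times\Sigma^m$ and arcs
\[
(u,v)\longrightarrow(\delta_v(u),\rho_u(v)).
\]
The helix graphs of $\dz(\Ac)$ are obtained by exchanging the coordinates.

When $n$ is fixed, we cut the words over $A$ into \emph{blocks} of length
$n$, and we denote by $\sigma:A^\omega\to A^\omega$ the deletion of the first
block. Let $(u_t,v_t)_{t\ge0}$ be the path of $\Hc_{n,m}$ that starts from
$(u_0,v_0)$. We call $\xi=u_0u_1u_2\cdots\in A^\omega$ the \emph{trace} of
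this node. Repeated use of~\eqref{eq:cross} gives
\begin{equation}\label{eq:trace}
\delta_{v_0}(\xi)=\delta_{v_0}(u_0)\,\delta_{v_1}(u_1)\cdots=\sigma(\xi),
\qquad
v_t=\rho_{u_0\cdots u_{t-1}}(v_0).
\end{equation}

\subsection{Automaton group}

If $\Ac$ is invertible, its production functions are automorphisms of the
rooted tree $\Sigma^*$. They generate the \emph{automaton group}
$\pres{\Ac}$.

Let $\Ac$ be an IR-automaton. Denote by $\pi_\rho$ the set of primes dividing
the order of the group induced by $\pres\Ac$ on $\Sigma$, and by $\pi_\delta$
the set of primes dividing the order of the group induced by
$\pres{\dz(\Ac)}$ on $A$. Put
\[
\pi(\Ac)=\pi_\rho\cup\pi_\delta .
\]
No prime in $\pi(\Ac)$ exceeds $\max(|A|,|\Sigma|)$. For a set $\pi$ of
primes, a \emph{$\pi$-number} is a positive integer whose prime factors all
lie in $\pi$.

The next two lemmas are standard; see~\cite{KPS,DFRW} for the second.

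\begin{lemma}\label{le:orbits}
Let $\Ac$ be an IR-automaton. The order of the group induced by $\pres\Ac$ on
$\Sigma^m$ is a $\pi_\rho$-number. The size of any finite orbit of
$\pres{\dz(\Ac)}$ on $A^\omega$ is a $\pi_\delta$-number.
\end{lemma}

\begin{proof}
By~\eqref{eq:cross}, the group induced on $\Sigma^m$ embeds in the $m$-fold
iterated wreath product of the group induced on $\Sigma$. This proves the
first statement. A finite orbit on $A^\omega$ is in bijection with the orbit
of a sufficiently long prefix, so the second statement follows from the first
one applied to $\dz(\Ac)$.
\end{proof}

\begin{lemma}\label{le:periodic}
Let $\Ac$ be an IR-automaton and let $z\in A^+$.
\begin{enumerate}
\item For each $v\in\Sigma^*$ there is a $\pi_\rho$-number $r$ such that
$\delta_v(z^\omega)=(\delta_v(z^r))^\omega$.
\item Suppose that $\rho_z$ has finite order $r$. Then the orbit $O$ of
$z^\omega$ under $\pres{\dz(\Ac)}$ is finite and consists of periodic words
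with period $r|z|$. Moreover, $O=\{\delta_v(\eta):v\in\Sigma^*\}$ for every
$\eta\in O$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\rho_z^r(v)=v$, then~\eqref{eq:cross} gives
$\delta_v(z^\omega)=(\delta_v(z^r))^\omega$. For the first statement, take
for $r$ the order of $\rho_z$ on $\Sigma^{|v|}$ and use
Lemma~\ref{le:orbits}. In the second statement, one $r$ works for all $v$, so
the set $\{\delta_v(z^\omega):v\in\Sigma^*\}$ is finite. The injective maps
$\delta_i$ permute this set, and on it their inverses are positive powers of
them. The conclusion follows.
\end{proof}

\section{Subgroups of reversible automaton groups}\label{s:embed}

The embedding is built in three steps. We first change the action of the
group so that each generator is produced by a strongly connected automaton.
Then we split the states of this automaton until all in-degrees are equal.
Finally we colour its transitions, which expresses the generator as a
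quotient of two reversible production functions.

\subsection{Restarting an automaton}

Assume that $\Sigma$ contains two distinct letters $0$ and $1$. Write a word
over $\Sigma$ as $d_1c_1d_2c_2\cdots$, and call the $d_t$ its \emph{data
letters} and the $c_t$ its \emph{control letters}. Cut the data word
$d_1d_2\cdots$ into pieces, with one cut after each $d_t$ such that $c_t=0$.

For an automorphism $g$ of the tree $\Sigma^*$, let $g^\flat$ be the map that
keeps the control letters and applies $g$ separately to each piece of the
data word. It is again an automorphism of the tree.

\begin{lemma}\label{le:restart}
The map $g\mapsto g^\flat$ is an injective homomorphism. If $x$ is a state of
an invertible Mealy automaton $\Ac$, then $\rho_x^\flat$ is the production
function of a state of a strongly connected invertible Mealy automaton
$\Ac_x$ over $\Sigma$.
\end{lemma}

\begin{proof}
The cuts depend only on the control letters, which are never changed. Hence
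$(g\circ h)^\flat=g^\flat\circ h^\flat$. When all control letters equal $1$,
the map $g^\flat$ acts on the data word as $g$ does. So $g^\flat$
determines~$g$.

Take a disjoint copy $\{\bar y:y\in A\}$ of $A$, and consider the transitions
\[
y\tr{i}{\rho_y(i)}\overline{\delta_i(y)}\quad(i\in\Sigma),\qquad
\bar y\tr{0}{0}x,\qquad
\bar y\tr{i}{i}y\quad(i\ne0),
\]
for all $y\in A$. They define an invertible Mealy automaton in which the
state $x$ produces $\rho_x^\flat$. Let $\Ac_x$ be its restriction to the
states reachable from $x$. From every state, one of the inputs $0$ and $00$
leads to $x$. So $\Ac_x$ is strongly connected.
\end{proof}

\subsection{Balancing an automaton}

\begin{definition}
A Mealy automaton over $\Sigma$ is \emph{balanced} if every state has exactly
$|\Sigma|$ incoming transitions.
\end{definition}

The next two lemmas rest on ideas that are familiar from symbolic dynamics
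and the road colouring problem: splitting states according to a positive
eigenvector, and colouring a regular directed graph by permutations (see for
instance~\cite{LM,Kari}).

\begin{lemma}\label{le:balance}
For every strongly connected invertible Mealy automaton $\Ac$, one can
construct a balanced invertible Mealy automaton $\Bc$ over the same alphabet
with the same set of production functions.
\end{lemma}

\begin{proof}
Let $s=|\Sigma|$, and let $M(x,y)$ be the number of transitions from $x$ to
$y$. The matrix $M$ is irreducible and all its row sums equal $s$. By the
Perron--Frobenius theorem, $s$ is a simple eigenvalue with a positive left
eigenvector. As $M$ and $s$ are integral, there are positive integers $w(x)$
such that
\begin{equation}\label{eq:weights}
\sum_{x\in A}w(x)M(x,y)=s\,w(y)\qquad\text{for all }y\in A .
\end{equation}
The states of $\Bc$ are the pairs $(x,k)$ with $1\le k\le w(x)$. Fix $y$.
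By~\eqref{eq:weights}, there are exactly $s\,w(y)$ pairs $((x,k),i)$ with
$\delta_i(x)=y$. Partition them into $w(y)$ classes of size $s$. For each
pair $((x,k),i)$ in the $l$-th class, create the transition
\[
(x,k)\tr{i}{\rho_x(i)}(y,l).
\]
Doing this for every $y$ gives a balanced invertible Mealy automaton.
Forgetting the second coordinate maps each path of $\Bc$ to a path of $\Ac$
with the same labels. So $(x,k)$ produces $\rho_x$.
\end{proof}

\subsection{Colouring the transitions}

\begin{lemma}\label{le:colour}
Let $\Bc=(B,\Sigma,\delta,\rho)$ be a balanced invertible Mealy automaton.
One can construct two IR-automata $\Bc^{\inn}$ and $\Bc^{\out}$, with
stateset $B$ and alphabet $\Sigma$, whose production functions satisfy
\[
\rho_x=\rho_x^{\out}\circ(\rho_x^{\inn})^{-1}\qquad\text{for all }x\in B .
\]
\end{lemma}

\begin{proof}
View the transitions of $\Bc$ as the edges of a bipartite multigraph between
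two copies of $B$. This multigraph is $|\Sigma|$-regular, so by K\H{o}nig's
theorem it is a disjoint union of $|\Sigma|$ perfect matchings. We can
therefore give each transition a \emph{colour} in $\Sigma$ so that every
state has exactly one outgoing and exactly one incoming transition of each
colour. For each transition $x\tr{i}{j}y$ of colour $\kappa$, put
\[
x\tr{\kappa}{i}y\ \text{ in }\Bc^{\inn},\qquad
x\tr{\kappa}{j}y\ \text{ in }\Bc^{\out}.
\]
The condition on outgoing colours says that these are Mealy automata. The
condition on incoming colours says that they are reversible. The transitions
of $\Bc$ that leave a given state have distinct input letters and, since
$\Bc$ is invertible, distinct output letters. So $\Bc^{\inn}$ and
$\Bc^{\out}$ are invertible.

Consider the path of $\Bc$ that starts from $x$ with input word $v$, and let
$c$ be its word of colours. Then $\rho_x^{\inn}(c)=v$ and
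$\rho_x^{\out}(c)=\rho_x(v)$, which proves the formula.
\end{proof}

\begin{proposition}\label{pr:quotient}
For an automorphism $g$ of the tree $\Sigma^*$, the following are equivalent:
\begin{enumerate}
\item $g$ is a production function of a strongly connected invertible Mealy
automaton over $\Sigma$;
\item $g=r\circ r'^{-1}$, where $r$ and $r'$ are production functions of
IR-automata over $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{le:balance} and~\ref{le:colour} show that the first condition
implies the second. For the converse, after taking a disjoint union, we may
assume that $r=\rho_x$ and $r'=\rho_{x'}$ for two states of one IR-automaton.
On pairs of states, consider the transitions
\[
(y,y')\tr{\rho_{y'}(\kappa)}{\rho_y(\kappa)}
(\delta_\kappa(y),\delta_\kappa(y')),\qquad\kappa\in\Sigma .
\]
They define an invertible Mealy automaton in which $(x,x')$ produces $g$.
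Each $\kappa$ acts on pairs as a permutation, so the part reachable from
$(x,x')$ is strongly connected.
\end{proof}

\subsection{The embedding theorem}

\begin{theorem}\label{th:embed}
From any invertible Mealy automaton $\Ac$, one can construct an IR-automaton
$\Rc$ over the same alphabet such that $\pres\Ac$ embeds in $\pres\Rc$.
\end{theorem}

\begin{proof}
If $|\Sigma|=1$, the group is trivial. Assume that $|\Sigma|\ge2$. For each
state $x$ of $\Ac$, apply Lemma~\ref{le:balance} to the automaton $\Ac_x$ of
Lemma~\ref{le:restart}, and call the result $\Bc_x$. Let $\Rc$ be the
disjoint union of all the automata $\Bc_x^{\inn}$ and $\Bc_x^{\out}$. It is
an IR-automaton over $\Sigma$. By Lemma~\ref{le:colour}, the group $\pres\Rc$
contains every $\rho_x^\flat$. By Lemma~\ref{le:restart}, these elements
generate a copy of $\pres\Ac$.
\end{proof}

Thus automaton groups and IR-groups have the same subgroups, up to
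isomorphism. The Grigorchuk group~\cite{Gri80,Gri84} gives the following
special case.

\begin{corollary}\label{cor:grig}
Some IR-automaton over two letters generates a group with an infinite
finitely generated $2$-subgroup of intermediate growth. In particular,
torsion subgroups of IR-groups need not be locally finite, and IR-groups need
not satisfy the Tits alternative.
\end{corollary}

\subsection{Bireversibility cannot be required}

The Baumslag--Solitar group $BS(1,2)$ is an automaton group~\cite{BS} and has
a distorted cyclic subgroup. In a group generated by a bireversible
automaton, all cyclic subgroups are undistorted~\cite{Fra}. So
Theorem~\ref{th:embed} becomes false if $\Rc$ is required to be bireversible.
We do not know whether Corollary~\ref{cor:grig} holds for bireversible
automata.

\section{Helix graphs and torsion}\label{s:helix}

We now ask when the whole group generated by an IR-automaton is torsion.

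\subsection{A necessary condition for torsion}

\begin{theorem}\label{th:prime}
Let $\Ac$ be an IR-automaton, and let $(u_0,v_0),\dots,(u_{k-1},v_{k-1})$ be
the distinct consecutive nodes of a cycle in one of its helix graphs. Assume
that $k$ has a prime factor $q\notin\pi(\Ac)$. Then
\[
\rho_{u_0u_1\cdots u_{k-1}}\in\pres\Ac
\qquad\text{and}\qquad
\delta_{v_0v_1\cdots v_{k-1}}\in\pres{\dz(\Ac)}
\]
both have infinite order.
\end{theorem}

\begin{proof}
By duality, it is enough to treat the first element. Let the cycle lie in
$\Hc_{n,m}$, and let $\xi$ be the trace of $(u_0,v_0)$. For a word $\eta$
that is periodic under $\sigma$, denote by $\per(\eta)$ its least period
under $\sigma$.

Put $k_1=\per(\xi)$ and $z=u_0\cdots u_{k_1-1}$. Then $k_1$ divides $k$ and
$\xi=z^\omega$. By~\eqref{eq:trace}, the node reached after $jk_1$ steps is
$(u_0,\rho_z^j(v_0))$. So $k/k_1$ is the length of the cycle of $v_0$ under
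$\rho_z$, which is a $\pi_\rho$-number by Lemma~\ref{le:orbits}. Hence $q$
divides $\per(\xi)$.

Suppose that $\rho_{u_0\cdots u_{k-1}}=\rho_z^{k/k_1}$ has finite order. By
Lemma~\ref{le:periodic}(2), the orbit $O$ of $\xi$ under $\pres{\dz(\Ac)}$ is
finite, and all its words are periodic under $\sigma$. We make two
observations.

First, $O$ is stable under $\sigma$. Indeed, every word of $O$ has the form
$\delta_w(\xi)$ with $w\in\Sigma^*$, and~\eqref{eq:cross}
and~\eqref{eq:trace} give
\[
\sigma(\delta_w(\xi))=\delta_{\rho_{u_0}(w)}(\sigma(\xi))
=\delta_{\rho_{u_0}(w)}(\delta_{v_0}(\xi))\in O .
\]

Second, $q$ divides $\per(\eta)$ for every $\eta\in O$. Indeed,
$\xi=\delta_w(\eta)$ for some $w\in\Sigma^*$. By Lemma~\ref{le:periodic}(1),
$\per(\xi)$ divides $r\per(\eta)$ for some $\pi_\rho$-number $r$. The prime
$q$ divides $\per(\xi)$ and does not divide~$r$.

So $O$ is a disjoint union of cycles of $\sigma$ whose lengths are multiples
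of $q$, and $q$ divides $|O|$. But $|O|$ is a $\pi_\delta$-number by
Lemma~\ref{le:orbits}. This is a contradiction.
\end{proof}

Combining this with the theorem of Francoeur and Mitrofanov~\cite{FM} recalled
in the introduction gives a very simple test.

\begin{corollary}\label{cor:test}
Suppose that a helix graph of an IR-automaton $\Ac$ has a cycle whose length
is divisible by a prime larger than $\max(|A|,|\Sigma|)$. Then neither
$\pres\Ac$ nor $\pres{\dz(\Ac)}$ is torsion, and both contain a free
subsemigroup of rank two.
\end{corollary}

\subsection{This condition is sufficient for linear automata}

Let $p$ be a prime. An IR-automaton is \emph{linear} over $\F_p$ if $A$ and
$\Sigma$ are $\F_p$-vector spaces and
\[
\delta_i(x)=ax+bi,\qquad\rho_x(i)=cx+di
\]
for some linear maps $a,b,c,d$, with $a$ and $d$ invertible. The proof below
distinguishes two cases according to whether a determinant splits. The same
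determinant condition is used in~\cite{CV} to construct anti-tori.

\begin{theorem}\label{th:linear}
For a linear IR-automaton $\Ac$ over $\F_p$, the following are equivalent:
\begin{enumerate}
\item $\pres\Ac$ is infinite;
\item every prime $q\ne p$ with $q>\dim A+\dim\Sigma$ divides the length of
some helix cycle;
\item the length of some helix cycle is not a $\pi(\Ac)$-number.
\end{enumerate}
\end{theorem}

\begin{proof}
The second condition implies the third, and the third implies the first by
Theorem~\ref{th:prime}. Assume the first condition, and put
\[
P(X,Y)=\det\begin{pmatrix}X-a&-b\\-c&Y-d\end{pmatrix}
=\det(X-a)\,\det\bigl(Y-d-c(X-a)^{-1}b\bigr).
\]

We claim that $P$ is not a product $P_1(X)P_2(Y)$ over the algebraic closure
of $\F_p$. Identify $\Sigma^\omega$ with the space $\Sigma[[t]]$ of power
series. Then
\[
\rho_x(f)=Mf+c(1-at)^{-1}x,\qquad\text{where } M=d+c(t^{-1}-a)^{-1}b .
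\]
If $P$ were such a product, the coefficients of the characteristic polynomial
of $M$ would be constants. The ring $\F_p[M]$ would then be finite, and so
would be the $\F_p[M]$-module $T$ generated by the series $c(1-at)^{-1}x$,
$x\in A$. Every $\rho_u$ has the form $f\mapsto M^jf+g$ with $g\in T$. So
there would be finitely many maps $\rho_u$, and $\pres\Ac$ would be finite.
This proves the claim.

Hence $P$ has an absolutely irreducible factor $Q(X,Y)$ that involves both
variables. Put $D=\deg_XQ+\deg_YQ$, so that $D\le\dim A+\dim\Sigma$. Let
$q\ne p$ be a prime larger than $D$. There are arbitrarily large finite
fields $\F_N$ of characteristic $p$ over which $Q$ is defined and such that
$q$ divides $N-1$. By the Lang--Weil estimate~\cite{LW}, $Q$ has
$N+O(\sqrt N)$ zeros in $\F_N^2$. At most $D\,(1+(N-1)/q)$ of them have a
coordinate that is a $q$-th power. So, for $N$ large, there is a zero
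$(\alpha,\beta)$ of which neither coordinate is a $q$-th power. Then $\alpha$
and $\beta$ are non-zero and their multiplicative orders are divisible by
$q$. Choose $\lambda\in\F_N$ of order $q$, and $m,n\ge1$ such that
$\alpha^m=\beta^n=\lambda$.

Extend the scalars to $\F_N$. Since $P(\alpha,\beta)=0$, there is a pair
$(x,i)\ne(0,0)$ with $ax+bi=\alpha x$ and $cx+di=\beta i$. Put
\[
u=(x,\beta x,\dots,\beta^{n-1}x),\qquad v=(i,\alpha i,\dots,\alpha^{m-1}i).
\]
The state $\beta^rx$ maps the word $\beta^rv$ to $\beta^{r+1}v$ and ends in
the state $\alpha^m\beta^rx$. Therefore $\delta_v(u)=\alpha^mu$ and
$\rho_u(v)=\beta^nv$. In other words, $\lambda$ is an eigenvalue of the
$\F_p$-linear map $\Phi$ that sends each node of $\Hc_{n,m}$ to its
successor.

Let $k$ be the least common multiple of the cycle lengths of $\Hc_{n,m}$.
Then $\Phi^{j+k}=\Phi^j$ for $j$ large, so $\lambda^k=1$. Thus $q$ divides
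$k$, and hence the length of some cycle.
\end{proof}

\subsection{A necessary and sufficient condition for torsion}

The proof of the next theorem uses the monotonicity of branching numbers,
which also underlies the orbit trees of~\cite{KPS}. Its last part adapts an
argument of~\cite{AKLMP}.

\begin{theorem}\label{th:torsion}
An IR-automaton $\Ac$ generates a torsion group if and only if, for every
$n$, there is a bound $K_n$ such that all the graphs $\Hc_{n,m}$, $m\ge1$,
are unions of cycles of length at most $K_n$.
\end{theorem}

\begin{proof}
Assume that $\pres\Ac$ is torsion. Fix $n$ and $u\in A^n$. It suffices to
show that the nodes $(u,v)$, $v\in\Sigma^+$, lie on cycles of bounded length.

Let $H$ be the closure of $\{\delta_w:w\in\Sigma^*\}$ in the automorphism
group of the tree $A^*$. As a closed submonoid of a compact group, $H$ is a
compact group. By~\eqref{eq:cross} and compactness, for each $g\in H$ there
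is $g'\in H$ such that $g(u\eta)=g(u)\,g'(\eta)$ for all $\eta\in A^\omega$.
For $h\in H$, the map $\eta\mapsto u\,h(\eta)$ is a strict contraction of
$A^\omega$. Denote its unique fixed point by $\xi_h$. By~\eqref{eq:trace},
the trace of $(u,v)$ is $\xi_{\delta_v}$.

\smallskip
We first show that $\xi_h$ is periodic under $\sigma$ and that its orbit
$O=H\xi_h$ is finite. The set $O$ is closed. It is stable under $\sigma$,
because $\sigma(g(\xi_h))=g'(h(\xi_h))$ for $g\in H$.

Let $L_j$ be the set of prefixes with $j$ blocks of the words of $O$. For
$w\in L_j$, let $E(w)$ be the set of blocks $b$ such that $wb\in L_{j+1}$.
Since $H$ is transitive on $L_j$, the number $e_j=|E(w)|$ depends only on
$j$. If $w'$ is obtained from $w$ by deleting the first block, then
$E(w)\subseteq E(w')$, because $O$ is stable under $\sigma$. So the sequence
$(e_j)$ is non-increasing, and it is constant from some index $J\ge1$ on. For
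$j>J$ the above inclusions are equalities, so $E(w)$ depends only on the last
$J$ blocks of $w$. As $O$ is closed, an infinite word belongs to $O$ whenever
all its factors made of $J+1$ consecutive blocks belong to $L_{J+1}$.

Write $\xi_h=b_0b_1b_2\cdots$ in blocks. Choose $s<t$ such that
$b_s\cdots b_{s+J-1}=b_t\cdots b_{t+J-1}$, and put $z=b_s\cdots b_{t-1}$.
Every factor of $J+1$ consecutive blocks of $z^\omega$ occurs in
$b_s\cdots b_{t+J-1}$, and so belongs to $L_{J+1}$. Hence $z^\omega\in O$.
Since $\rho_z$ has finite order, Lemma~\ref{le:periodic}(2) shows that the
orbit of $z^\omega$ under $\pres{\dz(\Ac)}$ is finite and consists of words
that are periodic under $\sigma$. This orbit is dense in $O$, so it equals
$O$.

\smallskip
It follows that the stabilizer $S$ of $\xi_h$ in $H$ is closed and of finite
index, hence open. For $h'\in hS$, we have $u\,h'(\xi_h)=u\,h(\xi_h)=\xi_h$,
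so $\xi_{h'}=\xi_h$. Thus the map $h\mapsto\xi_h$ is locally constant on the
compact group $H$, and it takes finitely many values.

So there is a finite set $Z$ of non-empty products of blocks such that the
trace of every node $(u,v)$ is $z^\omega$ for some $z\in Z$. Let $r$ be the
order of $\rho_z$. By~\eqref{eq:trace}, the path that starts from $(u,v)$
returns to $(u,v)$ after $r|z|/n$ steps. This number is bounded independently
of $v$.

\smallskip
Conversely, assume that the bounds exist. Let $u\in A^n$ and $w\in\Sigma^+$,
and put $K=K_n$. The map $\delta_w$ permutes the finite set $A^{nK}$, so some
power $v=w^N$, $N\ge1$, satisfies $\delta_v(u^K)=u^K$. By~\eqref{eq:cross},
this means that $\delta_{\rho_u^t(v)}(u)=u$ for $0\le t<K$. Hence, for
$t\le K$, the node reached from $(u,v)$ after $t$ steps is
$(u,\rho_u^t(v))$. The node $(u,v)$ lies on a cycle of some length $k\le K$.
So $\rho_u^k$ fixes $v$, and therefore fixes its prefix $w$. As $w$ is
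arbitrary,
\begin{equation}\label{eq:order}
\rho_u^{K_n!}=\mathrm{id}\qquad\text{for all }u\in A^n .
\end{equation}
In particular the generators have finite order, so every element of
$\pres\Ac$ has the form $\rho_u$. Hence $\pres\Ac$ is torsion.
\end{proof}

For $n=m=1$, we recover the fact, proved in~\cite{GKP}, that an IR-automaton
generating a torsion group is bireversible. We also see that the finiteness
criterion of~\cite{AKLMP} holds without adjoining inverses of states and
letters.

\begin{corollary}\label{cor:finite}
An IR-automaton $\Ac$ generates a finite group if and only if its own helix
graphs are unions of cycles of uniformly bounded length.
\end{corollary}

\begin{proof}
If $\pres\Ac$ is finite, then so is $\pres{\dz(\Ac)}$, by~\cite{AKLMP}. The
helix graphs are unions of cycles by Theorem~\ref{th:torsion}. Each node on
the cycle through $(u,v)$ has the form $(h(u),g(v))$ with $g\in\pres\Ac$ and
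$h\in\pres{\dz(\Ac)}$, which bounds the length. Conversely, a uniform bound
implies by~\eqref{eq:order} that $\pres\Ac$ has finite exponent. A finitely
generated residually finite group of finite exponent is finite, by Zelmanov's
solution of the restricted Burnside problem~\cite{Zel}.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{The Grigorchuk group}

The Grigorchuk automaton has states $a,b,c,d,e$ and alphabet $\{0,1\}$. The
state $a$ exchanges the two letters and the other states fix them. The pairs
$(\delta_0(x),\delta_1(x))$ for $x=a,b,c,d,e$ are
\[
(e,e),\quad(a,c),\quad(a,d),\quad(e,b),\quad(e,e).
\]
The group is generated by $a,b,c$. Table~\ref{tb:weights} gives solutions
of~\eqref{eq:weights} for the automata $\Ac_a,\Ac_b,\Ac_c$ of
Lemma~\ref{le:restart}. So the Grigorchuk group embeds in the group of a
two-letter IR-automaton with $2\,(4+126+252)=764$ states.

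\begin{table}[ht]
\centering
\caption{Weights for the restarted Grigorchuk generators. A dash marks an
unreachable state.}\label{tb:weights}
\medskip
\begin{tabular}{|c|ccccc|ccccc|c|}
\hline
 &$a$&$b$&$c$&$d$&$e$&$\bar a$&$\bar b$&$\bar c$&$\bar d$&$\bar e$&total\\
\hline
$\Ac_a$&1&--&--&--&1&--&--&--&--&2&4\\
$\Ac_b$&10&32&8&2&11&20&1&16&4&22&126\\
$\Ac_c$&17&4&64&16&25&34&8&2&32&50&252\\
\hline
\end{tabular}
\end{table}

This is not a counterexample to the conjecture. The automaton $\Ac_b$ is not
reversible, so neither is $\Bc_b$, which maps onto it. Hence $\Bc_b^{\inn}$
is not bireversible, and the ambient group has elements of infinite order.

\subsection{The Ale\v{s}in automata}

The Ale\v{s}in and BabyAle\v{s}in automata are singled out in~\cite{AKLMP} as
the smallest ones that generate infinite groups although their helix graphs
are unions of cycles. Both have three states and two letters, so
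Theorem~\ref{th:prime} applies as soon as a cycle length has a prime factor
larger than $3$.

The BabyAle\v{s}in automaton has transitions
\[
a\tr01c,\quad a\tr10c,\quad b\tr00a,\quad b\tr11b,\quad c\tr00b,\quad
c\tr11a .
\]
Its graph $\Hc_{1,1}$ contains the cycle
$(c,0),(b,0),(a,0),(c,1),(a,1)$, of length $5$. So $\rho_{cbaca}$ and
$\delta_{00011}$ have infinite order.

The Ale\v{s}in automaton has transitions
\[
a\tr01c,\quad a\tr10b,\quad b\tr01b,\quad b\tr10c,\quad c\tr00a,\quad
c\tr11a .
\]
Its graph $\Hc_{1,3}$ contains the following cycle of length $14$:
\begin{gather*}
(a,000),\ (c,101),\ (a,111),\ (a,001),\ (b,100),\ (c,001),\ (a,011),\\
(b,110),\ (c,011),\ (c,000),\ (a,010),\ (c,111),\ (c,100),\ (a,110).
\end{gather*}
So the theorem applies with $q=7$. These two groups are of course known to
have elements of infinite order. The point is that a single helix cycle
proves it, for the automaton and for its dual.

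\section{Conclusion}

Reversibility restricts the group that an automaton generates, but not the
subgroups of that group. By Corollary~\ref{cor:grig}, the conjecture that
torsion IR-groups are finite cannot be proved through a property of all
IR-groups that passes to finitely generated subgroups.

The conjecture remains open. By Theorem~\ref{th:torsion} and
Corollary~\ref{cor:finite}, it is equivalent to a uniform boundedness
statement for bireversible automata: if the cycle lengths of $\Hc_{n,m}$ are
bounded in $m$ for each $n$, then they are bounded in both variables. By
Theorem~\ref{th:prime}, it would follow if every bireversible automaton $\Ac$
generating an infinite group had a helix cycle whose length is not a
$\pi(\Ac)$-number. We have proved this last property only for linear
automata.

\begin{thebibliography}{99}

\bibitem{AKLMP}
A.~Akhavi, I.~Klimann, S.~Lombardy, J.~Mairesse, and M.~Picantin.
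On the finiteness problem for automaton (semi)groups.
\emph{Internat. J. Algebra Comput.} 22 (2012). arXiv:1105.4725.

\bibitem{BS}
L.~Bartholdi and Z.~\v{S}uni\'c.
Some solvable automaton groups. arXiv:math/0603032.

\bibitem{CV}
P.-E.~Caprace and J.~Vast.
Fractal anti-tori. arXiv:2606.03616.

\bibitem{DFRW}
D.~D'Angeli, D.~Francoeur, E.~Rodaro, and J.~Ph.~W\"achter.
On the orbits of automaton semigroups and groups. arXiv:2007.10273.

\bibitem{Fra}
D.~Francoeur.
On bireversible automata and commensurators of groups in automorphisms of
their Cayley graphs. arXiv:2507.09784.

\bibitem{FM}
D.~Francoeur and I.~Mitrofanov.
On the existence of free subsemigroups in reversible automata semigroups.
arXiv:1811.04679.

\bibitem{GK}
Th.~Godin and I.~Klimann.
Connected reversible Mealy automata of prime size cannot generate infinite
Burnside groups. arXiv:1604.03270.

\bibitem{GKP}
Th.~Godin, I.~Klimann, and M.~Picantin.
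On torsion-free semigroups generated by invertible reversible Mealy automata.
arXiv:1410.4488.

\bibitem{Gri80}
R.~I.~Grigorchuk.
On Burnside's problem on periodic groups.
\emph{Funktsional. Anal. i Prilozhen.} 14 (1980), 53--54.

\bibitem{Gri84}
R.~I.~Grigorchuk.
Degrees of growth of finitely generated groups and the theory of invariant
means. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 48 (1984), 939--985.

\bibitem{Kari}
J.~Kari.
Synchronizing finite automata on Eulerian digraphs.
\emph{Theoret. Comput. Sci.} 295 (2003), 223--232.

\bibitem{Kli}
I.~Klimann.
The finiteness of a group generated by a 2-letter invertible-reversible Mealy
automaton is decidable. In \emph{STACS 2013}, LIPIcs 20, 502--513.

\bibitem{KPS}
I.~Klimann, M.~Picantin, and D.~Savchuk.
A connected 3-state reversible Mealy automaton cannot generate an infinite
Burnside group. arXiv:1409.6142.

\bibitem{LW}
S.~Lang and A.~Weil.
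Number of points of varieties in finite fields.
\emph{Amer. J. Math.} 76 (1954), 819--827.

\bibitem{LM}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding.}
Cambridge University Press, 1995.

\bibitem{Zel}
E.~I.~Zelmanov.
Solution of the restricted Burnside problem for groups of odd exponent.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 54 (1990), 42--59; and
Solution of the restricted Burnside problem for $2$-groups.
\emph{Mat. Sb.} 182 (1991), 568--592.

\end{thebibliography}

\end{document}
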